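\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\D}{\mathbf D}
\newcommand{\U}{\mathbf U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\Wa}{W^{\mathrm{aff}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pdeg}{pardeg}

\begin{document}

\title[Littlewood--Richardson formulas for higher level Demazure modules]{Littlewood--Richardson formulas and degenerations of tensor products for higher level Demazure modules}
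\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Littlewood--Richardson rule decomposes the product of two irreducible representations. We prove an analogue, for every simple Lie algebra, in which one factor is an affine Demazure module of level $\ell$. Its tensor product with irreducible evaluation modules $V(\lambda_1),\dots,V(\lambda_p)$ has a canonical filtration, and we show that the associated graded module is a direct sum of level $\ell$ Demazure modules whenever $\ell\geq\lambda_j(h_\theta)+h^\vee-1$ for all $j$. The bound is sharp, and it depends neither on the Demazure module nor on the number of factors. The degeneration is associative and independent of the evaluation parameters. The multiplicities are given by an explicit formula of Parthasarathy--Ranga Rao--Varadarajan type and include all Verlinde coefficients.
\end{abstract}
\maketitle

\section{Introduction}

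The multiplicities in a tensor product $V(\lambda)\otimes V(\mu)$ of irreducible representations of a simple Lie algebra $\lie g$ have many descriptions. The simplest case is the Pieri formula. In general, Parthasarathy, Ranga Rao and Varadarajan \cite{PRV} showed that each multiplicity is the dimension of a weight space of $V(\lambda)$ modulo the images of certain powers of root vectors. One more root vector gives the Verlinde coefficients of the affine Lie algebra $\widehat{\lie g}$ (see \cite{FF}).

This article studies the same problem with $V(\mu)$ replaced by a Demazure module for $\widehat{\lie g}$ of level $\ell$. The characters of the $\lie g$-stable Demazure modules $\D^\ell_\mu$ form a basis of the representation ring of $\lie g$. The coefficients of a module in this basis are the numerical multiplicities of its excellent filtration, when it has one \cite{BCSV,Na}. So the basic question is whether
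\begin{equation}\label{question}
\ch V(\lambda)\cdot\ch\D^\ell_\mu=\sum_\nu c_{\lambda,\mu}^{\nu}\,\ch\D^\ell_\nu
\end{equation}
has non-negative coefficients, what they are, and whether the identity comes from representations of the current algebra $\lie g[t]$.

Answers are known for special first factors. For $\lie g=\lie{sl}_{n+1}$ and fundamental $\lambda$, Kus and Rappel \cite{KR} proved a multiplicity free Pieri formula. They realized it by an excellent filtration of the Feigin--Loktev fusion product \cite{FL} and conjectured a version for the other classical types. Products with the modules $\D^\ell_{\ell\eta}$ are treated in \cite{CSVW,FoL}. Decompositions into Demazure crystals are known for Kirillov--Reshetikhin crystals \cite{LeSc,ST}, and they supply the lower bound in \cite{KR}. A general $V(\lambda)$ has no affine crystal, and \eqref{question} can in fact have negative coefficients even when $V(\lambda)$ is itself a level $\ell$ Demazure module (see Example~\ref{examples}). Joseph's theorem on Demazure flags \cite{J} concerns products in which the levels add, whereas in \eqref{question} the level is fixed.

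We answer all three questions for every simple $\lie g$, every $\lambda$ and every Demazure module, stable or not, provided that $\ell\geq\ell(\lambda)$. Here $\ell(\lambda)$ is an explicit integer which is at most $\lambda(h_\theta)+h^\vee-1$. It equals $2$ for the fundamental weights of $\lie{sl}_{n+1}$, and it is optimal whenever $\lambda-\theta$ is dominant. Any number of factors $V(\lambda_j)$ is allowed, and the bound is imposed on each factor separately.

The fusion filtration is generated by a single cyclic vector. We use instead the filtration generated by all weight vectors, a vector of weight $\gamma$ being placed in degree $-(\gamma,\gamma)/2\ell$. We prove that the associated graded module is a \emph{direct sum} of level $\ell$ Demazure modules (Theorem~\ref{main}(1)), and we compute the multiplicities in the manner of \cite{PRV} (Theorem~\ref{main}(2)). It follows that this degeneration is associative and independent of the parameters, the two properties conjectured in \cite{FL} for the fusion product. We make no claim about excellent filtrations of the fusion product itself.

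The role of crystals is taken over by the moduli stack of $G$-bundles on $\mathbb P^1$ with flags at $0$ and $\infty$. We identify each coefficient with the Euler characteristic of a sheaf on the closure of a stratum of this stack. This is a geometric form of the orthogonality between Demazure modules and Demazure slices \cite{CK,Kato,vdK}. We then show that the higher cohomology vanishes. For the whole stack such a vanishing theorem is due to Teleman \cite{T98}; the closures of the other strata can be singular. Our argument adds many auxiliary parabolic points and applies the Kawamata--Viehweg theorem, a method which comes from the finite-dimensional proofs of the Verlinde formula \cite{NR,SZ}. The idea of ordering weights by their length goes back to van der Kallen and Mathieu \cite{Ma,vdK}.

\textit{The paper is organized as follows:} Section~\ref{prelim} fixes the notation. In Section~\ref{dem} we define the filtration, bound the associated graded module from above, and give an alternating formula for the coefficients. The main theorem is stated in Section~\ref{results}. Section~\ref{strata} relates the coefficients to sheaves on the strata. Section~\ref{vanishing} contains the vanishing theorem and the end of the proof.

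\section{Preliminaries}\label{prelim}

\subsection{} Let $G$ be a simple, simply connected complex algebraic group of rank $n$, with opposite Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$. Let $\lie g\supseteq\lie b=\lie h\oplus\lie n^+$ be the Lie algebras of $G$ and $B$. We write $R$, $R^+$, $P$, $P^+$ and $W$ for the roots, positive roots, integral weights, dominant integral weights and Weyl group, and $w_0$ for the longest element of $W$. The invariant form is normalized by $(\theta,\theta)=2$, where $\theta$ is the highest root. For $\alpha\in R$ let $x_\alpha$ be a Chevalley root vector, $h_\alpha$ the coroot and $r_\alpha=2/(\alpha,\alpha)$. Let $\rho$ be the half sum of the positive roots and $h^\vee=\rho(h_\theta)+1$.

Characters are always ungraded $\lie h$-characters, so they lie in $\bz[P]$. We denote by $(\cdot\mid\cdot)$ the bilinear form on $\bz[P]$ for which the monomials $e^\gamma$ are orthonormal. For $z\in\bc^\times$, the evaluation module $V(\lambda)_z$ is the irreducible module $V(\lambda)$ with $x\otimes t^k$ acting as $z^kx$.

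\subsection{} For a real affine root $\beta=\alpha+k\delta$ we set $\bar\beta=\alpha$ and $x_\beta=x_\alpha\otimes t^k$. The letter $\beta$ always denotes a real root. The simple roots are $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_n$. The Lie algebras
$$\lie i=\lie b\oplus t\lie g[t],\qquad \lie i^+=\lie n^+\oplus t\lie g[t]$$
and the enveloping algebra $\U=\U(\lie i)=\bigoplus_k\U_k$ are graded by powers of $t$. All $\lie i$-modules are assumed to be finite-dimensional sums of weight spaces with weights in $P$.

\emph{We fix a level $\ell\geq1$.} For $\gamma\in P\otimes\mathbb R$ and $\beta=\alpha+k\delta$ put
$$\langle\gamma,\beta\rangle=\gamma(h_\alpha)+k\ell r_\alpha,\qquad \mathbf s_\beta\gamma=\gamma-\langle\gamma,\beta\rangle\alpha,\qquad d(\gamma)=-\frac{(\gamma,\gamma)}{2\ell}.$$
This defines the level $\ell$ action of the affine Weyl group $\Wa=\langle\mathbf s_0,\dots,\mathbf s_n\rangle$, and $\langle u\gamma,u\beta\rangle=\langle\gamma,\beta\rangle$. Every orbit in $P$ meets $P^+_\ell=\{\Lambda\in P^+:\Lambda(h_\theta)\leq\ell\}$ in exactly one point. A direct computation gives
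\begin{equation}\label{string}
d(\gamma)+ak-d(\gamma+a\alpha)=\frac{a\,(\langle\gamma,\beta\rangle+a)}{\ell r_\alpha},\qquad a\in\bz .
\end{equation}

\subsection{}\label{cone} Let $|u|$ be the length of $u\in\Wa$. Put $\Inv(u)=\{\beta>0:u^{-1}\beta<0\}$ and $\Gamma_u=\sum_{\beta\in\Inv(u)}\bz_+\bar\beta$.

\begin{lem} Let $\Lambda,\Xi\in P_\ell^+$ and $\gamma\in P$.
\begin{enumerate}
\item For each $u$, the roots $\bar\beta$ with $\beta\in\Inv(u)$ lie in an open half space.
\item There are only finitely many $u$ with $\gamma\in u\Xi-\Gamma_u$.
\item If $\Lambda\in u\Xi-\Gamma_u$, then $\Lambda=u\Xi=\Xi$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\zeta\in P\otimes\mathbb R$ with $\langle\zeta,\alpha_i\rangle>0$ for $0\leq i\leq n$. For $\beta\in\Inv(u)$ we have $\langle\zeta,\beta\rangle>0>\langle u\zeta,\beta\rangle$. Hence $(\bar\beta,\zeta-u\zeta)>0$, which proves (1). If $\gamma\in u\Xi-\Gamma_u$, then
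$$0\leq(u\Xi-\gamma,\zeta-u\zeta)\leq-\|\zeta-u\zeta\|^2+\big(\|\Xi-\zeta\|+\|\zeta-\gamma\|\big)\|\zeta-u\zeta\|.$$
So $u\zeta$ lies in a bounded set, and (2) follows. Finally, $\langle\Lambda,\beta\rangle\geq0\geq\langle u\Xi,\beta\rangle$ gives $(\bar\beta,\Lambda-u\Xi)\geq0$ for $\beta\in\Inv(u)$. If $\Lambda-u\Xi\in-\Gamma_u$, then $\|\Lambda-u\Xi\|^2\leq0$, which proves (3).
\end{proof}

\section{Demazure modules and the Gaussian filtration}\label{dem}

\subsection{}\label{demfacts} Let $\gamma=w\Lambda$ with $\Lambda\in P_\ell^+$. The \textit{Demazure module} $\D(\gamma)$ is the $\lie i$-module generated by an extremal vector of weight $w(\Lambda+\ell\Lambda_0)$ in the integrable $\widehat{\lie g}$-module of highest weight $\Lambda+\ell\Lambda_0$. We grade it so that the generator has degree $d(\gamma)$. Thus $\D(\Lambda)=\bc_\Lambda$, and the stable Demazure modules are $\D_\mu^\ell=\D(w_0\mu)$ for $\mu\in P^+$.

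By a theorem of Joseph, Polo and Mathieu (see \cite[Theorem 1]{FoL}), $\D(\gamma)$ is generated by a vector $y$ of weight $\gamma$ with defining relations
\begin{equation}\label{relations}
(\lie h\otimes t\bc[t])\,y=0,\qquad x_\beta^{\,\max\{0,-\langle\gamma,\beta\rangle\}+1}\,y=0\quad(\beta>0).
\end{equation}

Let $\mathbf H=\bigoplus_{w\in\Wa}\bz\pi_w$ be the $0$-Hecke algebra. Its generators $\pi_0,\dots,\pi_n$ are idempotent and satisfy the braid relations. They act on the set $P$ by $\pi_i\gamma=\mathbf s_i\gamma$ if $\langle\gamma,\alpha_i\rangle>0$, and $\pi_i\gamma=\gamma$ otherwise. Put $f_i=x_{-\alpha_i}$ and $\lie p_i=\lie i\oplus\bc f_i\oplus\bc c\subseteq\widehat{\lie g}$, where $c$ is the central element. Then $\D(\pi_i\gamma)=\bc[f_i]\D(\gamma)$ is a $\lie p_i$-module, and the Demazure character formula \cite[Chapter VIII]{Ku} reads
\begin{equation}\label{demchar}
\ch\D(\pi_i\gamma)=D_i\ch\D(\gamma),\qquad D_ig=\frac{g-e^{-\bar\alpha_i}\mathbf s_ig}{1-e^{-\bar\alpha_i}} .
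\end{equation}
Every $D_i$, including $D_0$, commutes with multiplication by $W$-invariant elements of $\bz[P]$.

We call a $\mathbb Q$-graded $\lie i$-module $N$ \textit{bounded} if $N_\gamma[s]=0$ whenever $s>d(\gamma)$. The vectors in $N_\gamma[d(\gamma)]$ are called \textit{extremal}. Demazure modules are bounded by \cite[Proposition 11.4]{Kac}. So apart from the generator, every weight $\gamma'$ of $\D(\gamma)$ either satisfies $\|\gamma'\|<\|\gamma\|$, or has the same norm as $\gamma$ and exceeds $\gamma$ by a non-zero sum of positive roots. By triangularity, the characters $\ch\D(\gamma)$, $\gamma\in P$, form a $\bz$-basis of $\bz[P]$. We write
$$g=\sum_{\gamma\in P}[g:\gamma]\,\ch\D(\gamma),\qquad g\in\bz[P].$$

\subsection{}\label{gauss} The following construction applies to any $\lie i$-module and uses neither a grading nor a cyclic vector.

\begin{defn} The \textit{Gaussian filtration} of level $\ell$ of an $\lie i$-module $M$ is
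$$F_sM=\sum_{k+d(\gamma)\leq s}\U_kM_\gamma,\qquad s\in\mathbb Q .$$
The associated graded $\lie i$-module is denoted by $\Gr M=\bigoplus_sF_sM/F_{<s}M$.
\end{defn}

\begin{lem}\leavevmode
\begin{enumerate}
\item In a bounded module, an extremal vector of weight $\gamma$ generates a quotient of $\D(\gamma)$.
\item The module $\Gr M$ is bounded and generated by extremal vectors. Moreover, $F$ is the only finite filtration of $M$ compatible with the grading of $\U$ whose associated graded module has these two properties.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{string}, each vector in \eqref{relations} has degree larger than $d$ of its weight, so it vanishes. This proves (1). The first claim in (2) is clear from the definition. Let $F'$ be another filtration with the two properties. Boundedness means that $M_\gamma\subseteq F'_{d(\gamma)}$, so $F_s\subseteq F'_s$. Generation by extremal vectors gives $F'_s\subseteq F_s+F'_{<s}$, and induction on $s$ shows that $F'_s\subseteq F_s$.
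\end{proof}

\subsection{}\label{upper} For an $\lie i$-module $M$ and $\gamma\in P$ we define
\begin{equation}\label{Cdef}
C_\gamma(M)=M_\gamma\Big/\sum_{\beta>0}x_\beta^{\,n_\beta}M_{\gamma-n_\beta\bar\beta},\qquad n_\beta=\max\{1,\langle\gamma,\beta\rangle\}.
\end{equation}

\begin{prop} There is a surjective map of graded $\lie i$-modules
$$\bigoplus_{\gamma\in P}\D(\gamma)^{\oplus\dim C_\gamma(M)}\longrightarrow\Gr M.$$
\end{prop}
\begin{proof}
The module $\Gr M$ is generated by the images of the spaces $M_\gamma$ in degree $d(\gamma)$. Let $\beta=\alpha+k\delta>0$. Since $n_\beta\geq\langle\gamma,\beta\rangle$, equation \eqref{string} with $a=-n_\beta$ gives $d(\gamma-n_\beta\alpha)+n_\beta k\leq d(\gamma)$. Hence the image of $x_\beta^{n_\beta}M_{\gamma-n_\beta\alpha}$ in degree $d(\gamma)$ lies in $\lie i^+\Gr M$. As $\lie i^+$ acts nilpotently on $\Gr M$, lifts of bases of the spaces $C_\gamma(M)$ already generate $\Gr M$. Now apply Lemma~\ref{gauss}(1).
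\end{proof}

\subsection{}\label{induct} The next lemma will reduce the main theorem to one-dimensional Demazure modules.

\begin{lem} Let $M'$ be a finite-dimensional $\lie p_i$-module on which $c$ acts by $\ell$, and let $M$ be an $\lie i$-submodule with $M'=\bc[f_i]M$. If $\Gr M$ is generated by extremal vectors of weights $\gamma_1,\dots,\gamma_r$, then $\Gr M'$ is generated by extremal vectors of weights $\pi_i\gamma_1,\dots,\pi_i\gamma_r$. If $i\neq0$, then each $F_sM'$ is stable under $f_i$.
\end{lem}
\begin{proof}
Put $k=\delta_{i,0}$, so that $f_i$ has degree $-k$, and let $F'_s=\sum_{a\geq0}f_i^aF_{s+ak}M$. By the PBW theorem this filtration of $M'$ is compatible with $\lie p_i$. Its associated graded $\lie p_i$-module is $N'=\bc[f_i]N$, where $N$ is the image of $\Gr M$.

We first show that $N'$ is bounded. Decompose $N'$ into graded, $\lie h$-stable irreducible modules for the copy of $\lie{sl}_2$ attached to $\alpha_i$. The projection of $N$ to each summand is non-zero and stable under $x_{\alpha_i}$, so it contains the highest weight vector. Therefore the weight $\gamma$ and the degree $s$ of this vector satisfy $s\leq d(\gamma)$. For $0\leq a\leq\langle\gamma,\alpha_i\rangle$, equation \eqref{string} then gives $s-ak\leq d(\gamma-a\bar\alpha_i)$, as required.

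Let $y\in N$ be extremal of weight $\gamma$, and put $a=\max\{0,\langle\gamma,\alpha_i\rangle\}$. By \eqref{string} and boundedness, $y'=f_i^ay$ is extremal of weight $\pi_i\gamma$, and $f_iy'=0$. If $a>0$, then also $x_{\alpha_i}y=0$, so $y$ is a multiple of $x_{\alpha_i}^ay'$. In all cases $\U(\lie p_i)y=\U(\lie p_i)y'=\U y'$. Hence $N'$ is generated over $\lie i$ by extremal vectors of weights $\pi_i\gamma_1,\dots,\pi_i\gamma_r$. Lemma~\ref{gauss}(2) now shows that $F'_s=F_sM'$, and both claims follow.
\end{proof}

\subsection{}\label{inversion} We derive an alternating formula for $[g:\gamma]$. Given a reduced expression $u=\mathbf s_{i_1}\cdots\mathbf s_{i_r}$, the elements of $\Inv(u)$ are $\beta_j=\mathbf s_{i_1}\cdots\mathbf s_{i_{j-1}}\alpha_{i_j}$. In the tensor product of rings $\bz[P]\otimes\mathbf H$ define
\begin{equation}\label{psi}
\Psi(u)=\big(1+(e^{-\bar\beta_1}-1)\pi_{i_1}\big)\cdots\big(1+(e^{-\bar\beta_r}-1)\pi_{i_r}\big)=\sum_{v\leq u}\psi_v(u)\,\pi_v .
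\end{equation}
The coefficients are the Graham--Willems sums, which do not depend on the reduced expression (see \eqref{GW}). For $\Xi\in P_\ell^+$ and $g\in\bz[P]$ let
$$\Theta_\Xi(g)=\sum_{u\in\Wa}(-1)^{|u|}\big(g\mid e^{u\Xi}\Psi(u)\big)\in\mathbf H .$$
The sum is finite by Lemma~\ref{cone}(2).

\begin{prop} Let $\gamma\in\Wa\Xi$, and let $v$ be the longest element with $v\Xi=\gamma$. Then
\begin{equation}\label{alternating}
[g:\gamma]=\sum_{u\geq v}(-1)^{|u|}\big(g\mid e^{u\Xi}\psi_v(u)\big).
\end{equation}
\end{prop}
\begin{proof}
Let $w_\Xi$ be the longest element of the finite parabolic subgroup stabilizing $\Xi$. We claim that
\begin{equation}\label{claim}
\Theta_\Xi(e^\Lambda)=\delta_{\Lambda,\Xi}\,\pi_{w_\Xi}\quad(\Lambda\in P_\ell^+),\qquad\Theta_\Xi(D_ig)=\pi_i\Theta_\Xi(g).
\end{equation}
Together with \eqref{demchar}, this shows that $\Theta_\Xi$ sends $\ch\D(\gamma)$ to $\pi_v$ and kills the Demazure characters of all other orbits. Taking the coefficient of $\pi_v$ in $\Theta_\Xi(g)$ then gives \eqref{alternating}.

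By Lemma~\ref{cone}(3), an element $u$ contributes to $\Theta_\Xi(e^\Lambda)$ only if $\Lambda=u\Xi=\Xi$. By Lemma~\ref{cone}(1) its contribution is then $(\pi_{i_1}-1)\cdots(\pi_{i_r}-1)$. The sum of these products over all $u\leq w_\Xi$ is $\pi_{w_\Xi}$, by a standard identity in $\mathbf H$.

For the second equation we group $u$ with $\mathbf s_iu>u$. Let $a=e^{u\Xi}\Psi(u)$, and let $\mathbf s_i$ and $\sigma=e^{-\bar\alpha_i}\mathbf s_i$ act on the factor $\bz[P]$. Both are involutions which permute the monomials. By \eqref{psi}, the pair contributes $(-1)^{|u|}(g\mid b)$ to $\Theta_\Xi(g)$, where
$$b=a-\big(1+(e^{-\bar\alpha_i}-1)\pi_i\big)\mathbf s_ia=(1-\pi_i)(a-\mathbf s_ia)+\pi_i(a-\sigma a).$$
Since $D_ig$ is fixed by $\mathbf s_i$ and $D_ig-g$ is fixed by $\sigma$, we obtain
$$(D_ig\mid b)=\pi_i(D_ig\mid a-\sigma a)=\pi_i(g\mid a-\sigma a)=\pi_i(g\mid b).$$
This proves \eqref{claim}.
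\end{proof}

\section{The main results}\label{results}

\subsection{} For $\lambda\in P^+\setminus\{0\}$ let $2\rho_\lambda$ be the sum of the positive roots which are not orthogonal to $\lambda$, and put
$$\ell(\lambda)=(\lambda+2\rho_\lambda)(h_\theta)-h^\vee+1 .$$
Since $\alpha(h_\theta)\geq0$ for $\alpha\in R^+$, we have $\ell(\lambda)\leq\lambda(h_\theta)+h^\vee-1$, with equality if $\lambda-\theta\in P^+$. For $\lie{sl}_{n+1}$ one finds $\ell(\lambda)=\lambda(h_\theta)+b-a+1$, where $a$ and $b$ are the first and last nodes in the support of $\lambda$.

\begin{thm}\label{main}
Let $\lambda_1,\dots,\lambda_p\in P^+\setminus\{0\}$, $p\geq1$, satisfy $\ell\geq\ell(\lambda_j)$ for all $j$. Let $z_1,\dots,z_p\in\bc^\times$ be distinct and put $V=V(\lambda_1)_{z_1}\otimes\cdots\otimes V(\lambda_p)_{z_p}$. Let $\mu\in P$, and write $\mu=w\Lambda$ with $\Lambda\in P_\ell^+$ and $w\in\Wa$ of minimal length.
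\begin{enumerate}
\item There is an isomorphism of graded $\lie i$-modules
$$\Gr\big(\D(\mu)\otimes V\big)\cong\bigoplus_{\nu\in P}\D(\nu)^{\oplus c_\nu}.$$
If $\D(\mu)$ is stable, then the Gaussian filtration is $\lie g$-stable, all summands are stable, and this is an isomorphism of graded $\lie g[t]$-modules.
\item The multiplicities are
$$c_\nu=\sum_{\gamma\in P,\ \pi_w\gamma=\nu}\dim C_\gamma(\bc_\Lambda\otimes V).$$
\item The bound is sharp. If $\lambda-\theta\in P^+$, then at level $\ell(\lambda)-1$ the coefficient of $\ch\D(\lambda+\rho-\theta)$ in $\ch\D(\rho)\cdot\ch V(\lambda)$ is $-1$.
\end{enumerate}
\end{thm}

Part (3) is proved in Section~\ref{sharp}, and parts (1) and (2) in Section~\ref{finish}. The main step is the inequality
$$\dim C_\gamma(M)\leq[\ch M:\gamma],\qquad M=\bc_\Lambda\otimes V,$$
which forces the surjection in Proposition~\ref{upper} to be bijective. We construct a sheaf whose Euler characteristic is the right hand side (Proposition~\ref{euler}), whose global sections contain $C_\gamma(M)^*$ (Proposition~\ref{sections}), and whose higher cohomology vanishes (Theorem~\ref{van}).

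\subsection{}\label{examples} For a single factor, the formula involves only the $\lie g$-module $V(\lambda)$.

\begin{cor} Under the assumptions of Theorem~\ref{main} the following hold.
\begin{enumerate}
\item If $\ell\geq\ell(\lambda)$, then
$$\ch V(\lambda)\cdot\ch\D(\mu)=\sum_{\gamma\in P}\dim\Big(V(\lambda)_{\gamma-\Lambda}\Big/\sum_{\alpha\in R}x_\alpha^{\,m_\alpha}V(\lambda)_{\gamma-\Lambda-m_\alpha\alpha}\Big)\,\ch\D(\pi_w\gamma),$$
where $m_\alpha=\max\{1,\gamma(h_\alpha)\}$ and $m_{-\alpha}=\max\{1,\ell r_\alpha-\gamma(h_\alpha)\}$ for $\alpha\in R^+$.
\item The graded module $\Gr(\D(\mu)\otimes V)$ is independent of $z_1,\dots,z_p$. For every splitting $V=V'\otimes V''$ of the factors into two groups,
$$\Gr\big(\Gr(\D(\mu)\otimes V')\otimes V''\big)\cong\Gr\big(\D(\mu)\otimes V\big).$$
\end{enumerate}
\end{cor}
\begin{proof}
For $p=1$ the element $x_{\alpha+k\delta}$ acts as $z_1^kx_\alpha$, so only the smallest admissible $k$ matters in \eqref{Cdef}. This gives (1). Since $\Gr$ commutes with direct sums, all modules in (2) are direct sums of Demazure modules $\D(\nu)$. Such a sum is determined by its character.
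\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
\item Let $\ell=k+h^\vee$, and let $\lambda$, $\Lambda-\rho$ and $\gamma-\rho$ be dominant of level at most $k$. Then $v=1$ in \eqref{alternating}, and $[e^\Lambda\ch V(\lambda):\gamma]$ is given by the Kac--Walton formula. Hence every Verlinde coefficient of level $k$ occurs among the $c_\nu$, and Theorem~\ref{main}(2) extends the formula of Walton proved in \cite{FF}. Like that formula, ours computes a dimension; it is not a counting rule.
\item For $\lie{sl}_{n+1}$, the character of $\D^1_\lambda$ is that of a tensor product $V$ of fundamental modules \cite{FoL}. Taking $\mu=0$, we see that for $\ell\geq2$ the numerical multiplicity of $\D^\ell_\nu$ in $\D^1_\lambda$, studied recursively in \cite{KR}, equals $\dim C_{w_0\nu}(V)$.
\end{enumerate}
\end{rem}

\begin{example} Let $\lie g=\lie{sl}_3$ and $\lambda=\theta$, so that $\ell(\theta)=4$. We write $(a,b)$ for $a\varpi_1+b\varpi_2$.
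\begin{enumerate}
\item Let $\ell=4$, $\Lambda=(2,2)$ and $w=w_0$. The quotient in the corollary is one-dimensional if $\gamma-\Lambda$ is zero or a positive root. It vanishes if $\gamma-\Lambda$ is a negative root, because of the powers of $x_{-\theta}$. Thus
$$\Gr\big(\D^4_{(2,2)}\otimes V(\theta)_z\big)\cong\D^4_{(3,3)}\oplus\D^4_{(4,1)}\oplus\D^4_{(1,4)}\oplus\D^4_{(2,2)},$$
with dimensions $27\cdot8=99+45+45+27$.
\item Let $\ell=2$. Then $V(\theta)=\D^2_{(1,1)}$, but
$$\ch V(\theta)\cdot\ch\D^2_{(1,1)}=\ch\D^2_{(2,2)}+\ch\D^2_{(3,0)}+\ch\D^2_{(0,3)}-\ch\D^2_{(1,1)},$$
with dimensions $64=36+18+18-8$. So the condition $\ell\geq\lambda(h_\theta)$ does not suffice, even for stable Demazure modules.
\end{enumerate}
\end{example}

\subsection{}\label{sharp} We prove Theorem~\ref{main}(3). Here $\ell=\lambda(h_\theta)+h^\vee-2$. The weights $\rho$ and $\Xi=\lambda+\rho-\theta$ lie in $P_\ell^+$, the stabilizer of $\Xi$ is trivial, and $\mathbf s_0\Xi=\lambda+\rho$. Since $\psi_1(u)=1$, equation \eqref{alternating} gives
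$$[e^\rho\ch V(\lambda):\Xi]=\sum_{u\in\Wa}(-1)^{|u|}\dim V(\lambda)_{u\Xi-\rho}.$$
For strictly dominant $\xi$, the Weyl character formula gives $\sum_{y\in W}(-1)^{|y|}\dim V(\lambda)_{y\xi-\rho}=\delta_{\xi,\lambda+\rho}$. So only the coset $W\mathbf s_0$ contributes, and the sum is $-1$.

\section{Strata of bundles on the projective line}\label{strata}

\subsection{}\label{stack} Let $\X$ be the smooth algebraic stack of $G$-bundles on $\mathbb P^1$ with a reduction of the fiber at $0$ to $B$ and of the fiber at $\infty$ to $B^-$. Let $\mathbf I\subseteq G[t]$ and $\mathbf I^-\subseteq G[[t^{-1}]]$ be the preimages of $B$ and $B^-$. By uniformization \cite{LaSo},
$$\X=\mathbf I\backslash\mathcal F,\qquad\mathcal F=G((t^{-1}))/\mathbf I^- ,$$
where $\mathcal F$ is the affine flag variety. In particular, every algebraic $\mathbf I$-module defines a vector bundle on $\X$. We use the following known facts; see \cite{Ku} for the general theory.

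\begin{itemize}
\item The $\mathbf I$-orbits of the points $u\in\Wa$ of $\mathcal F$ give a stratification $\X=\bigsqcup_u\X_u$. The stratum $\X_u$ has codimension $|u|$. It is the classifying stack of $T\ltimes U_u$, where $U_u$ is unipotent with Lie algebra $\lie u_u=\bigoplus_{\beta\in\Inv(u)}\bc x_\beta$. The closure of $\X_v$, with its reduced structure, is $\X^v=\bigcup_{u\geq v}\X_u$.

\item The Schubert cell $\mathbf I^-u\subseteq\mathcal F$ is an affine space on which $T$ has weights $-\bar\beta$, $\beta\in\Inv(u)$. Its map to $\X$ is smooth, and the preimage of $\X_u$ is the point $u$. The preimage $S^v_u$ of $\X^v$ is an open subset of a Richardson variety, so it has rational singularities \cite[Main Theorem]{KS}. Hence $\X^v$ has rational singularities. In particular it is normal and Cohen--Macaulay.

\item Let $\bc[S^v_u]^*$ be the graded dual of the coordinate ring. Its weights lie in $-\Gamma_u$ and have finite multiplicities by Lemma~\ref{cone}(1). The Graham--Willems formula for the localization of Schubert classes \cite[Section 2 and Theorem 3.2]{LSS} says that
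\begin{equation}\label{GW}
\ch\bc[S_u^v]^*\cdot\prod_{\beta\in\Inv(u)}(1-e^{-\bar\beta})=(-1)^{|v|}\psi_v(u).
\end{equation}
\end{itemize}

We denote dualizing sheaves by $\omega$. On a smooth stack this is the determinant of the cotangent complex. Thus $\omega_{\X_u}$ is the character $\det\lie u_u$, of weight $\sum_{\beta\in\Inv(u)}\bar\beta$.

\emph{For the rest of the paper, fix $\gamma=v\Xi$ with $\Xi\in P^+_\ell$ and $v$ of maximal length.} Consider the line bundle on $\mathcal F$ attached to the dominant regular affine weight $\Xi+\rho+(\ell+h^\vee)\Lambda_0$. Twist it by the character $-\rho$ of $\mathbf I$, and let $\mathcal L$ be the resulting line bundle on $\X$. For $\widehat\rho=\rho+h^\vee\Lambda_0$ we have $\widehat\rho-u\widehat\rho=\sum_{\beta\in\Inv(u)}\beta$. So $T$ acts on the fiber of $\mathcal L$ at $u$ with weight $u\Xi-\sum_{\beta\in\Inv(u)}\bar\beta$, and therefore
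\begin{equation}\label{weight}
\omega_{\X_u}\otimes\mathcal L\ \text{ has weight }\ u\Xi .
\end{equation}
We put $\K=\omega_{\X^v}\otimes\mathcal L$.

\subsection{}\label{euler} In the next two propositions $M$ is any finite-dimensional algebraic $\mathbf I$-module.

\begin{prop} The total cohomology of $\K\otimes M^*$ is finite-dimensional, and
$$\chi(\X^v,\K\otimes M^*)=[\ch M:\gamma].$$
\end{prop}
\begin{proof}
Exhaust $\X^v$ by open substacks of finite type, adding one stratum at a time in order of increasing length. Consider the step at which $\X_u$ is added. It is closed in the current open substack, of codimension $r=|u|-|v|$; let $\mathcal J$ be its ideal sheaf.

Since $\X^v$ is Cohen--Macaulay, the local cohomology of $\omega_{\X^v}$ along $\X_u$ is concentrated in degree $r$, where it equals $\varinjlim\mathcal Ext^r(\mathcal O/\mathcal J^a,\omega_{\X^v})$. By duality this sheaf has an increasing filtration with quotients $(\mathcal J^a/\mathcal J^{a+1})^*\otimes\omega_{\X_u}$, $a\geq0$. Pulling back to $S^v_u$ identifies $\bigoplus_a(\mathcal J^a/\mathcal J^{a+1})^*$ with $\bc[S^v_u]^*$ as a $T$-module.

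The cohomology of a representation $N$ on $\X_u$ is computed by the Chevalley--Eilenberg complex $(\bigwedge^\bullet\lie u_u^*\otimes N)^T$. By \eqref{weight}, the complexes attached to the quotients above have total space
$$\Big(\textstyle\bigwedge^\bullet\lie u_u^*\otimes\bc[S^v_u]^*\otimes\bc_{u\Xi}\otimes M^*\Big)^T .$$
This space is finite-dimensional by Lemma~\ref{cone}(1), and it is zero for all but finitely many $u$ by Lemma~\ref{cone}(2). So the cohomology of the open substacks is finite-dimensional and eventually constant, and its limit is the cohomology of $\X^v$. By \eqref{GW}, the stratum $\X_u$ contributes
$$(-1)^{r}(-1)^{|v|}\big(\ch M\mid e^{u\Xi}\psi_v(u)\big)$$
to the Euler characteristic. Summing over $u\geq v$ gives the right hand side of \eqref{alternating}.
\end{proof}

\subsection{}\label{sections} The relations in \eqref{Cdef} allow us to extend sections from the open stratum of $\X^v$.

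\begin{prop} There is an injective map $C_\gamma(M)^*\to H^0(\X^v,\K\otimes M^*)$.
\end{prop}
\begin{proof}
An element of $C_\gamma(M)^*$ is a vector $\varphi\in M^*$ of weight $-\gamma$ with $x_\beta^{n_\beta}\varphi=0$ for all $\beta>0$. For $\beta\in\Inv(v)$ we have $\langle\gamma,\beta\rangle\leq0$ and hence $n_\beta=1$. So $\varphi$ is fixed by $U_v$. Let $\kappa$ span the fiber of $\K$ at $v$; it has weight $\gamma$ by \eqref{weight}. Then $\kappa\otimes\varphi$ is invariant under $T\ltimes U_v$ and defines a section of $\K\otimes M^*$ over $\X_v$.

Since $\X^v$ is normal and $\K$ is reflexive, it suffices to extend this section across the strata of codimension one. These are the $\X_u$ with $u=\mathbf s_\beta v$, $\beta>0$ and $|u|=|v|+1$. For such $\beta$ we have $a=\langle\gamma,\beta\rangle\geq0$, and $a\neq0$ because $v$ has maximal length. Hence $n_\beta=a$.

The curve $S^v_u$ is normal and is contracted to $u$ by $T$, so it is smooth and irreducible. A calculation in $SL_2$ gives
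$$\exp(y\,x_{-\beta})\,u=\exp(y^{-1}x_\beta)\,v\quad\text{in }\mathcal F,\qquad y\in\bc^\times .$$
Thus $S^v_u$ is the affine line $\{\exp(y\,x_{-\beta})u:y\in\bc\}$, and the coordinate $y$ has weight $\bar\beta$. This line is a smooth chart of $\X^v$ along $\X_u$. The pullback of our section to it is
\begin{equation}\label{pullback}
y\longmapsto\exp(y^{-1}x_\beta)\kappa\otimes\exp(y^{-1}x_\beta)\varphi .
\end{equation}

By adjunction and \eqref{weight}, the fiber of $\K$ at $u$ has weight $u\Xi+\bar\beta=\gamma-(a-1)\bar\beta$. The first factor in \eqref{pullback} is a rational section of $\K$ on $S^v_u$ of weight $\gamma$, so it vanishes to order $a-1$ at $y=0$. The second factor has a pole of order at most $a-1$, because $x_\beta^a\varphi=0$. Therefore \eqref{pullback} is regular at $y=0$.
\end{proof}

\section{The vanishing theorem}\label{vanishing}

\subsection{}\label{parabolic} We recall some facts about parabolic bundles. Fix $K\geq1$ and finitely many distinct points $z_j\in\mathbb P^1$, each with a weight $\xi_j\in P^+$ such that $\xi_j(h_\theta)<K$. Let $\mathbf P_j$ be the stabilizer of the highest weight line of $V(\xi_j)$. Let $\Y$ be the stack of $G$-bundles $E$ on $\mathbb P^1$ with a flag in $E_{z_j}/\mathbf P_j$ for each $j$. It carries the line bundle $\mathcal A$ of level $K$ and weights $\xi_j$ \cite{LaSo}.

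Let $\sigma$ be a reduction of $E$ to a standard maximal parabolic subgroup $\mathbf Q$. Denote by $R_{\mathbf Q}$ the set of roots of the unipotent radical of $\mathbf Q$, and by $\lie n_\sigma\subseteq\lie q_\sigma\subseteq\ad E$ the nilradical and parabolic subbundles. Choose $w_j\in W$ so that the $j$-th flag has position $\mathbf Qw_j\mathbf P_j$ relative to $\sigma(z_j)$. With $\tau_j=\xi_j/K$ put
$$\pdeg(\sigma)=\deg\lie n_\sigma+\sum_j\sum_{\alpha\in R_{\mathbf Q}}(\alpha,w_j\tau_j).$$
The parabolic bundle is \textit{stable} if $\pdeg(\sigma)<0$ for all $\sigma$, and \textit{semistable} if $\pdeg(\sigma)\leq0$ for all $\sigma$. Since $\sum_{\alpha\in R_{\mathbf Q}}\alpha$ is a positive multiple of a fundamental weight, this is \cite[Definition 2.2]{TW}.

We use the following results of \cite[Section 9]{T00} and \cite[Section 2]{TW}. The stable and semistable loci are open. The semistable locus has a projective moduli space, constructed as a good quotient, and a power of $\mathcal A$ descends to an ample line bundle on it. Stable bundles have finite automorphism groups, and non-isomorphic stable bundles give different points of the moduli space. In particular, if every semistable bundle is stable, then the semistable locus is a proper Deligne--Mumford stack with projective coarse moduli space.

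\subsection{}\label{setup} From now on $M=\bc_\Lambda\otimes V$, with $\Lambda$ and $V$ as in Theorem~\ref{main}. Let $m\geq0$, and choose $z_{p+1},\dots,z_{p+m}\in\bc^\times$ so that all $z_j$ are distinct. We apply Section~\ref{parabolic} to the points $0,\infty,z_1,\dots,z_{p+m}$ with $K=\ell+h^\vee$ and
$$\xi_0=\Lambda+\rho,\qquad\xi_\infty=-w_0(\Xi+\rho),\qquad\xi_j=\begin{cases}\lambda_j+2\rho_{\lambda_j},&1\leq j\leq p,\\ 2\rho_{\lambda_1},&p<j\leq p+m.\end{cases}$$
For $1\leq j\leq p$, the condition $\xi_j(h_\theta)<K$ is exactly the assumption $\ell\geq\ell(\lambda_j)$. It then holds for $j>p$ as well, and it is automatic at $0$ and $\infty$.

The projection $q:\Y\to\X$ has fiber $\prod_{j=1}^{p+m}G/\mathbf P_j$. Let $\mathcal O(\xi)$ denote the line bundle on $G/\mathbf P_j$ with sections $V(\xi)^*$. Then $\mathcal A$ is the tensor product of $q^*(\mathcal L\otimes\bc_{-\Lambda})$ with the bundles $\mathcal O(\xi_j)$, $1\leq j\leq p+m$. The bundle $\omega_{G/\mathbf P_j}\otimes\mathcal O(\xi_j)$ equals $\mathcal O(\lambda_j)$ for $j\leq p$ and is trivial for $j>p$. So for $\Y^v=q^{-1}(\X^v)$, the Borel--Weil--Bott theorem gives
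\begin{equation}\label{bwb}
H^i(\X^v,\K\otimes M^*)\cong H^i(\Y^v,\omega_{\Y^v}\otimes\mathcal A)\qquad\text{for all }i\text{ and all }m.
\end{equation}

The auxiliary points thus do not change the cohomology. Their purpose is to make the non-stable locus small. Fix $b\geq1$, independent of $m$, such that $b\,(\alpha,\tau_j)\in\bz$ for all roots $\alpha$ and all $j$.

\begin{lem} In the fiber of $q$ over a point with underlying bundle $E$, the non-stable locus has codimension at least $m/b-3\dim G-h^1(\ad E)$.
\end{lem}
\begin{proof}
Fix $\mathbf Q$ and an integer $e$. The reductions $\sigma$ with $\deg\lie n_\sigma=e$ form a scheme of finite type with tangent spaces $H^0(\ad E/\lie q_\sigma)$. The bundle $\ad E/\lie q_\sigma\cong\lie n_\sigma^*$ has degree $-e$ and is a quotient of $\ad E$. By Riemann--Roch, the scheme of reductions has dimension at most
\begin{equation}\label{dimred}
-e+\dim G+h^1(\ad E).
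\end{equation}

Now fix $\sigma$. The flags at $z_j$ in position $w_j$ form a subset of $G/\mathbf P_j$ of codimension
$$k_j=\#\{\alpha\in R_{\mathbf Q}:(\alpha,w_j\tau_j)>0\}.$$
We have $|(\alpha,w_j\tau_j)|<1$ for all roots $\alpha$. Hence each $\alpha\in R_{\mathbf Q}$ contributes a non-negative number to $k_j-\sum_{\alpha\in R_{\mathbf Q}}(\alpha,w_j\tau_j)$, and it contributes at least $1/b$ if $(\alpha,w_j\tau_j)\neq0$. Such a root exists, because $\tau_j\neq0$ and $R_{\mathbf Q}$ spans $\lie h^*$.

The points $0$ and $\infty$ contribute at most $2\dim G$ to $\pdeg(\sigma)$. So $\pdeg(\sigma)\geq0$ implies
$$\sum_{j=1}^{p+m}k_j\geq-e+\frac mb-2\dim G .$$
Subtracting \eqref{dimred}, we see that the flags destabilized by a reduction with given data $(\mathbf Q,e,(w_j))$ form a constructible set of at least the asserted codimension. The non-stable locus is closed and is covered by countably many such sets, so the lemma follows.
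\end{proof}

\subsection{} We can now prove the vanishing of the higher cohomology.

\begin{thm}\label{van} For $M=\bc_\Lambda\otimes V$ as in Theorem~\ref{main}, we have $H^i(\X^v,\K\otimes M^*)=0$ for all $i>0$.
\end{thm}
\begin{proof}
Fix $i>0$. Only finitely many strata of $\X^v$ have codimension less than $i+2$. By Lemma~\ref{setup}, we can therefore choose $m$ so large that the non-stable locus of $\Y^v$ has codimension at least $i+2$.

\textit{Step 1: a proper open substack.} Choose a small $\eta\in P\otimes\mathbb Q$ such that $\tau_0+\eta$ is strictly dominant, $(\theta,\tau_0+\eta)<1$, and
$$0<\Big|\sum_{\alpha\in R_{\mathbf Q}}(\alpha,y\eta)\Big|<\frac1b\qquad\text{for all }\mathbf Q\text{ and all }y\in W .$$
Replacing $\tau_0$ by $\tau_0+\eta$ and clearing denominators gives a second stability condition on the same stack $\Y$. Let $\Y_\eta$ be its semistable locus. The original parabolic degrees lie in $\frac1b\bz$. So the new ones are never zero, and they have the same sign as the original ones whenever those are non-zero. It follows that $\Y_\eta$ is a proper Deligne--Mumford stack with projective coarse moduli space, and that
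$$\Y^{\mathrm{stable}}\subseteq\Y_\eta\subseteq\Y^{\mathrm{semistable}}.$$

Put $\mathcal Z=\Y^v\cap\Y_\eta$. This is an irreducible proper Deligne--Mumford stack with rational singularities. It maps to the moduli space for the original weights, and this map is injective on the dense open set of stable points. Hence $\mathcal A$ is nef and big on $\mathcal Z$.

\textit{Step 2: vanishing on $\mathcal Z$.} By \cite[Th\'eor\`eme 16.6]{LMB} and resolution of singularities, there is a smooth projective variety $Z$ with a surjective, generically finite map $f:Z\to\mathcal Z$. The Grauert--Riemenschneider theorem gives $R^jf_*\omega_Z=0$ for $j>0$. Since $\mathcal Z$ has rational singularities, pullback and trace of forms make $\omega_{\mathcal Z}$ a direct summand of $f_*\omega_Z$. So $H^i(\mathcal Z,\omega_{\mathcal Z}\otimes\mathcal A)$ is a direct summand of $H^i(Z,\omega_Z\otimes f^*\mathcal A)$. The latter is zero by the Kawamata--Viehweg theorem.

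\textit{Step 3: passing to $\Y^v$.} The sheaf $\omega_{\Y^v}\otimes\mathcal A$ is maximal Cohen--Macaulay, and $\Y^v\setminus\mathcal Z$ has codimension at least $i+2$. So the local cohomology along $\Y^v\setminus\mathcal Z$ vanishes in degrees at most $i+1$, and
$$H^i(\Y^v,\omega_{\Y^v}\otimes\mathcal A)\cong H^i(\mathcal Z,\omega_{\mathcal Z}\otimes\mathcal A)=0.$$
The theorem now follows from \eqref{bwb}.
\end{proof}

\subsection{}\label{finish} It remains to prove parts (1) and (2) of Theorem~\ref{main}. Let $M=\bc_\Lambda\otimes V$. For every $\gamma\in P$, Proposition~\ref{sections}, Theorem~\ref{van} and Proposition~\ref{euler} give
$$\dim C_\gamma(M)\leq\dim H^0(\X^v,\K\otimes M^*)=\chi(\X^v,\K\otimes M^*)=[\ch M:\gamma].$$
Combining this with Proposition~\ref{upper}, we get
$$\dim M\leq\sum_\gamma\dim C_\gamma(M)\cdot\dim\D(\gamma)\leq\sum_\gamma[\ch M:\gamma]\cdot\dim\D(\gamma)=\dim M .$$
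Hence $\dim C_\gamma(M)=[\ch M:\gamma]$ for all $\gamma$, and the map in Proposition~\ref{upper} is an isomorphism. This gives the decomposition for $\mu=\Lambda$.

Now let $\mu=w\Lambda=\pi_w\Lambda$. Since the $z_j$ are non-zero, $V$ is a module for each $\lie p_i$, with $c$ acting by zero. For any $\nu\in P$, the Leibniz rule gives $\D(\pi_i\nu)\otimes V=\bc[f_i]\big(\D(\nu)\otimes V\big)$. Applying Lemma~\ref{induct} along a reduced expression of $w$, and then Lemma~\ref{gauss}(1), we obtain a surjection
$$\bigoplus_{\gamma\in P}\D(\pi_w\gamma)^{\oplus\dim C_\gamma(M)}\longrightarrow\Gr\big(\D(\mu)\otimes V\big).$$
Apply the Demazure operators of the same reduced expression to the identity
$$e^\Lambda\ch V=\sum_\gamma\dim C_\gamma(M)\,\ch\D(\gamma).$$
They commute with multiplication by $\ch V$, so \eqref{demchar} shows that both sides of the surjection have the same character. It is therefore an isomorphism. This proves (2) and the first claim of (1).

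Finally, suppose that $\D(\mu)$ is stable and let $1\leq i\leq n$. Lemma~\ref{induct}, applied with both modules equal to $\D(\mu)\otimes V$, shows that the Gaussian filtration is stable under $f_i$. So $\Gr(\D(\mu)\otimes V)$ is a graded $\lie g[t]$-module. Its character is fixed by $D_i$, so \eqref{demchar} gives $c_\nu=0$ unless $\pi_i\nu=\nu$. Thus only antidominant $\nu$ occur, and all summands are stable. A $\lie b$-linear map between finite-dimensional $\lie g$-modules is $\lie g$-linear, so the isomorphism is one of $\lie g[t]$-modules. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
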